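\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{NESTEROV--TODD SCALINGS ON ARBITRARY CONVEX CONES AND THEIR SHARP BOUNDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
The primal--dual potential reduction method of Nesterov and Todd rests on a scaling operator which is supplied by a self--scaled barrier, and such barriers exist only on symmetric cones. We prove that an operator satisfying the equations and Hessian bounds needed by this method exists for every logarithmically homogeneous self--concordant barrier on every regular cone, at every interior primal--dual pair. In particular, Tun\c{c}el's complexity measure $\xi_F$ is always smaller than $4/3$. The previous general bound was quadratic in the barrier parameter $\nu$. Our bound is sharp for each $\nu\ge2$ and shows that self--scaled barriers are a worst case. We first derive global two--point inequalities for self--concordant functions. We then construct an explicit primal--dual symmetric scaling which reduces to that of Nesterov and Todd for self--scaled barriers, and we obtain their $O(\sqrt\nu\ln(1/\varepsilon))$ method on all cones. Finally, we answer a question of Nesterov and Tun\c{c}el by exhibiting cones which carry no barrier with negative curvature.
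\end{abstract}

\noindent{\bf Abbreviated title.} Scalings on arbitrary cones.\\
\noindent{\bf AMS(MOS) subject classifications:} primary 90C25, 90C51, 90C60; secondary 52A41.

\section{Introduction}\label{sec:intro}

Primal--dual interior--point methods for linear, second--order cone and semidefinite programming have a feature which has been hard to reproduce elsewhere: they can treat both problems alike and make guaranteed progress from any strictly feasible pair of points, however far it lies from the central path. Nesterov and Todd \cite{NT97,NT98} derive this feature from the algebraic structure of special barrier functions. We show that self--concordance and logarithmic homogeneity suffice.

Let $E$ be a Euclidean space of finite positive dimension and $K\subset E$ a {\em regular} cone, that is, a closed, convex, pointed cone with interior points. Let $K^*$ be the dual cone. Given a subspace $L\subseteq E$ and points $x_0\in\Int(K)$, $s_0\in\Int(K^*)$, we wish to solve
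\begin{align}\label{problem}
\text{(P)}\quad\inf\:&\ip{x}{s_0}&\text{(D)}\quad\inf\:&\ip{x_0}{s}\\
x&\in(L+x_0)\cap K&s&\in(L^\perp+s_0)\cap K^*.\nonumber
\end{align}
The duality gap of a feasible pair is $\ip{x}{s}$.

\begin{definition}
A $C^3$ function $f$ on an open convex set $\Omega\subseteq E$ is {\em self--concordant} if $f''$ is positive definite, $f$ tends to infinity at every boundary point of $\Omega$, and
\begin{equation}\label{eq:sc}
|f'''(x)[h,h,h]|\le2\|h\|_x^3,\qquad\text{where }\|h\|_x:=\ip{f''(x)h}{h}^{1/2}.
\end{equation}
A {\em $\nu$--normal barrier} for $K$ is a self--concordant function $F$ on $\Int(K)$ with $F(tx)=F(x)-\nu\ln t$ for all $t>0$. Its {\em dual barrier} is $F_*(s):=\sup_x\{-\ip{x}{s}-F(x)\}$.
\end{definition}

Every regular cone has a normal barrier \cite{NN94}. Nesterov and Todd call such a barrier {\em self--scaled} if, for all $x,w\in\Int(K)$,
\begin{align}
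F''(w)x&\in\Int(K^*),\label{eq:ss1}\\
F_*\bigl(F''(w)x\bigr)&=F(x)-2F(w)-\nu.\label{eq:ss2}
\end{align}
In that case each pair $(x,s)\in\Int(K)\times\Int(K^*)$ has a unique {\em scaling point} $w$ with $F''(w)x=s$, and the operator $F''(w)$ defines the search directions. Hauser and G\"uler \cite{HG02}, Hauser and Lim \cite{HL02} and Schmieta \cite{Sch00} determine the scope of these axioms: $K$ must be symmetric, and $F$ must be, up to a constant, a weighted sum of the standard logarithmic barriers of its irreducible components.

In order to go beyond this list, Tun\c{c}el \cite{Tun01} isolates the properties of $F''(w)$ on which the analysis of potential reduction depends. For an arbitrary $\nu$--normal barrier and an interior pair $(x,s)$ put
\[
\tilde x:=-F_*'(s),\qquad\tilde s:=-F'(x),\qquad
\mu:=\ip{x}{s}/\nu,\qquad\gamma:=\mu\ip{\tilde x}{\tilde s}-\nu .
\]
The number $\gamma\ge0$ is the {\em gradient proximity measure} of \cite{NT98}. Among feasible pairs it vanishes exactly on the central path.

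\begin{definition}
A {\em scaling of width $\sigma>0$} for $(x,s)$ is a self--adjoint operator $T$ on $E$ such that
\begin{equation}\label{eq:scaling}
Tx=s,\qquad T\tilde x=\tilde s,\qquad
\frac{\mu}{\sigma}F''(x)\preceq T\preceq\frac{\sigma}{\mu}F_*''(s)^{-1}.
\end{equation}
The {\em complexity measure} $\xi_F$ is the infimum of those $\xi$ for which every interior pair has a scaling of width $\xi(1+\gamma)$.
\end{definition}

Tun\c{c}el shows that such scalings lead to a primal--dual method which reduces the duality gap by a factor $\varepsilon$ in $O(\xi_F\sqrt\nu\ln(1/\varepsilon))$ iterations, and that the results of \cite{NT97} give $\xi_F\le4/3$ for self--scaled barriers. This leaves the question of whether $\xi_F$ is bounded by an absolute constant in general. {\O}bro \cite{Obro19} proves $\xi_F\le9\nu(\nu-1)$ for $\nu\ge2$. Dahl, Tun\c{c}el and Vandenberghe \cite{DTV25}, who review the problem, obtain $\xi_F\le4/3$ when $F$ has {\em negative curvature}, that is, when $x\mapsto\ip{-F'(x)}{u}$ is convex for each $u\in K$. This class contains the hyperbolic barriers of G\"uler \cite{Gul97}. They also show that for the optimal self--scaled barriers with $\nu\ge2$ the exact value of $\xi_F$ is
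\begin{equation}\label{eq:xinu}
\xi(\nu):=\frac{(1+\theta)^2}{1+2\theta}<\frac43,\qquad\text{where }\theta:=\sqrt{1-1/\nu}.
\end{equation}

Our main result, Theorem~\ref{thm:main}, states that
\[
\xi_F\le\xi(\nu)\qquad\text{for every $\nu$--normal barrier on every regular cone.}
\]
More precisely, it gives the least width that can be guaranteed for given $\nu\ge2$ and $\gamma$. For instance, the standard barrier of the exponential cone, for which Dahl and Andersen \cite{DA22} develop a practical method from Tun\c{c}el's scalings, satisfies $\xi_F\le\xi(3)=1.253\ldots$

The order $\sqrt\nu\ln(1/\varepsilon)$ is already attained on general cones by other methods. These either give the two problems different roles \cite{NN94,Nes12,ZFD26} or keep the iterates close to the central path \cite{MT14}. The method obtained here does neither.

One might try instead to reach all cones through \cite{DTV25} by changing the barrier. Indeed, Nesterov and Tun\c{c}el \cite{NTu16} ask whether every regular cone admits a normal barrier with negative curvature. We show that the answer is no, and that even Axiom \eqref{eq:ss1} on its own cannot always be met.

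The paper has the following plan. Section~\ref{sec:twopoint} contains inequalities which compare a self--concordant function at two arbitrary points of its domain. In Section~\ref{sec:secant} we use them to find an operator which satisfies one secant equation and sharp Hessian bounds. Section~\ref{sec:cones} adds logarithmic homogeneity, proves the main theorem and gives explicit formulas. Section~\ref{sec:algorithm} treats the algorithm. Section~\ref{sec:obstruction}, which can be read separately, answers the question of Nesterov and Tun\c{c}el.

We close this introduction with the standard facts on which the proofs rely, see \cite{NN94}, \cite[Chapter 4]{Nes04} and \cite{NT97}. We write $\|\cdot\|_x^*$ for the norm dual to $\|\cdot\|_x$, and
\begin{gather*}
D(y,x):=f(y)-f(x)-\ip{f'(x)}{y-x},\\
\omega(t):=t-\ln(1+t),\qquad\omega_*(t):=-t-\ln(1-t).
\end{gather*}

\begin{proposition}\label{prop:basic}
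Let $f$ be self--concordant on $\Omega$, and let $x\in\Omega$. Then:
\begin{itemize}
\item[i)] $|f'''(x)[h,u,u]|\le2\|h\|_x\|u\|_x^2$ for all $h,u\in E$.
\item[ii)] If $r:=\|y-x\|_x<1$, then $y\in\Omega$, $\|\cdot\|_y\le\|\cdot\|_x/(1-r)$ and $D(y,x)\le\omega_*(r)$.
\item[iii)] $D(y,x)\ge\omega(\|y-x\|_x)$ for all $y\in\Omega$.
\end{itemize}
Let $F$ be a $\nu$--normal barrier for $K$, and let $x\in\Int(K)$, $s\in\Int(K^*)$. Then:
\begin{itemize}
\item[iv)] $F''(x)x=-F'(x)$, $\ip{-F'(x)}{x}=\nu$, and $F^{(k)}(tx)=t^{-k}F^{(k)}(x)$ for $t>0$, $k=1,2$.
\item[v)] $F_*$ is a $\nu$--normal barrier for $K^*$. The maps $-F'$ and $-F_*'$ are mutually inverse bijections between $\Int(K)$ and $\Int(K^*)$, and $F_*''(s)^{-1}=F''(\tilde x)$.
\item[vi)] $\|u\|_x\le\ip{-F'(x)}{u}$ for all $u\in K$.
\item[vii)] $\Psi(x,s):=F(x)+F_*(s)+\nu\ln(\ip{x}{s}/\nu)+\nu\ge0$.
\item[viii)] $\nu\ge1$, and $\nu\ge2$ if $\dim E\ge2$.\qed
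\end{itemize}
\end{proposition}

\section{A Two--Point View on Self--Concordance}\label{sec:twopoint}

In this section and the next, $f$ is any self--concordant function on $\Omega$. For $x,y\in\Omega$ we write
\[
H_x:=f''(x),\qquad d:=y-x,\qquad g:=f'(y)-f'(x),\qquad\Gamma=\Gamma(x,y):=\ip{g}{d}.
\]
Thus $\Gamma>0$ unless $x=y$. We define $\kappa=\kappa(x,y)\ge1$ by
\begin{equation}\label{eq:kappa}
\kappa+\kappa^{-1}-2=\Gamma .
\end{equation}
For $f=-\ln$ and $y\ge x$ one has $\kappa=y/x$.

The usual estimates for the error in the linearisation of $f'$ require $\|d\|_x<1$. The following one does not, and it is an equality for $f=-\ln$.

\begin{theorem}\label{thm:linearisation}
For all $x,y\in\Omega$,
\begin{equation}\label{eq:linearisation}
\|f'(y)-f'(x)-f''(x)(y-x)\|_x^*\le\ip{f'(y)-f'(x)}{y-x}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $x$ and a vector $u$ with $\|u\|_x<1$, so that $z:=x+u\in\Omega$. Consider the $C^2$ function
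\begin{equation}\label{eq:psi}
\psi(y):=\ip{f'(y)-f'(x)+H_xu}{y-x-u}+\|u\|_x^2 .
\end{equation}
Expanding gives $\psi(y)=\Gamma-\ip{g-H_xd}{u}$. Since $u$ is arbitrary, it suffices to prove that $\psi\ge0$ on $\Omega$.

First, $\psi$ has compact sublevel sets. Indeed, let $\varphi(y):=D(y,x)+\ip{H_xu}{y-x}$. This convex function tends to infinity at the boundary of $\Omega$. It also does so as $r:=\|y-x\|_x\to\infty$, because $\varphi(y)\ge\omega(r)-\|u\|_xr$. The claim now follows from
\[
\psi(y)=\ip{\varphi'(y)}{y-z}+\|u\|_x^2\ge\varphi(y)-\varphi(z).
\]

Next, we have
\[
\psi'(y)=\varphi'(y)+H_y(y-z),\qquad\psi''(y)=2H_y+f'''(y)[y-z].
\]
At a critical point $y$, therefore, $\psi(y)=\|u\|_x^2-\|y-z\|_y^2$. If this value is non--negative, then $\|y-z\|_y<1$, and Proposition~\ref{prop:basic} $i)$ gives
\[
\psi''(y)\succeq2(1-\|y-z\|_y)H_y\succ0 .
\]
Hence every point of the set $C:=\{y:\psi'(y)=0,\ \psi(y)\ge0\}$ is a non--degenerate local minimiser. Note that $x\in C$.

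Finally, consider the flow $\dot y=-\psi'(y)$. Each trajectory stays in a compact sublevel set, so it exists for all positive times and accumulates at a critical point. The points of $C$ are asymptotically stable equilibria. Thus a trajectory either enters $\{\psi<0\}$ or converges to a point of $C$, and it cannot do both, since $\psi$ does not increase along it. The starting points of the first kind form an open set $\Omega_-$, and the basin of attraction of each point of $C$ is open as well. These sets partition the connected set $\Omega$, and the basin of $x$ is not empty. Hence $\Omega_-=\emptyset$, which proves $\psi\ge0$.
\end{proof}

\begin{remark}
Putting $y=x+th$ in \eqref{eq:linearisation} and letting $t\to0$ returns \eqref{eq:sc}, so the theorem is a global form of the definition. It also has a geometric meaning. The graph of $f'$ is a spacelike submanifold of $E\times E$ with respect to the indefinite form $(x,s)\mapsto\ip{x}{s}$, and \eqref{eq:sc} bounds its curvature. This viewpoint, and the idea of relating scaling points to the {\em reach} of the graph, are due to Hildebrand \cite{Hil18}. Inequality \eqref{eq:linearisation} is an indefinite analogue of Federer's criterion for reach at least one \cite{Fed59}. Its proof is a form of the classical mountain pass argument.
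\end{remark}

We now combine the information at $x$ with that at $y$. The midpoint device used below is familiar from the theory of enlargements of monotone operators, see \cite{BS99}.

\begin{lemma}\label{lemma:twopoint}
Let $x,y\in\Omega$, $\|u\|_x\le1$ and $\|v\|_y\le1$. Put
\[
\Lambda(u,v):=\ip{H_xd-g}{u}+\ip{H_yd-g}{v}.
\]
Then
\begin{equation}\label{eq:twopoint}
\ip{(H_x+H_y)u}{v}+|\Lambda(u,v)|\le\Gamma+2 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that both norms are smaller than one. The non--negativity of \eqref{eq:psi}, applied to $(x,u)$ and to $(y,-v)$, says that for all $w\in\Omega$,
\begin{align*}
\ip{f'(w)-f'(x)+H_xu}{w-x-u}&\ge-\|u\|_x^2,\\
\ip{f'(w)-f'(y)-H_yv}{w-y+v}&\ge-\|v\|_y^2 .
\end{align*}
Let $w$ be the midpoint of $x+u\in\Omega$ and $y-v\in\Omega$. When the two inequalities are added, $f'(w)$ cancels, and we obtain
\[
\ip{g+H_xu+H_yv}{d-u-v}\ge-2\|u\|_x^2-2\|v\|_y^2 .
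\]
Equivalently, $\ip{(H_x+H_y)u}{v}-\Lambda(u,v)\le\Gamma+\|u\|_x^2+\|v\|_y^2$. The same holds for $(-u,-v)$, and \eqref{eq:twopoint} follows.
\end{proof}

A first consequence is a comparison of the Hessians at any two points. The function $-\ln$ shows that it is sharp for each value of $\Gamma$.

\begin{theorem}\label{thm:hessians}
For all $x,y\in\Omega$ we have $\kappa^{-2}f''(y)\preceq f''(x)\preceq\kappa^2f''(y)$.
\end{theorem}

\begin{proof}
Let $H_xv=\rho^2H_yv$ with $\rho>0$ and $\|v\|_y=1$. Then $u:=v/\rho$ has $\|u\|_x=1$, and \eqref{eq:twopoint} gives $\rho+\rho^{-1}\le\kappa+\kappa^{-1}$. Hence $\kappa^{-1}\le\rho\le\kappa$.
\end{proof}

We also need a bound on function values.

\begin{lemma}\label{lemma:bregman}
For all $x,y\in\Omega$ we have $D(y,x)\le\kappa-1-\ln\kappa$.
\end{lemma}

\begin{proof}
Assume $x\ne y$. For $0<t\le1$ let $x_t:=x+td$, and put
\[
\phi(t):=D(x_t,x),\qquad\Gamma_t:=\Gamma(x,x_t),\qquad\kappa_t:=\kappa(x,x_t),\qquad R_t:=\|td\|_{x_t}.
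\]
Then $\Gamma_t=t\phi'(t)$ and $t\dot\Gamma_t=\Gamma_t+R_t^2$. Apply \eqref{eq:linearisation} to the pair $(x_t,x)$ and test against the vector $td$. This gives $\Gamma_t-R_t^2\le\Gamma_tR_t$. The positive root of $R^2+\Gamma_tR=\Gamma_t$ is $1-\kappa_t^{-1}$. Therefore $R_t^2\ge(1-\kappa_t^{-1})^2=\Gamma_t/\kappa_t$, and
\[
(1-\kappa_t^{-2})\dot\kappa_t=\dot\Gamma_t\ge(1+\kappa_t^{-1})\phi'(t).
\]
Thus $\phi'(t)\le\frac{d}{dt}(\kappa_t-1-\ln\kappa_t)$. Both $\phi(t)$ and $\kappa_t-1-\ln\kappa_t$ tend to zero with $t$, so integration finishes the proof.
\end{proof}

\section{Secant Operators}\label{sec:secant}

Theorem~\ref{thm:hessians} shows that there are operators between $\kappa^{-1}H_x$ and $\kappa H_y$. In this section we prove that one of them maps $d$ to $g$. The proof minimises the width over all such maps, and the next lemma treats the configuration which arises at the minimum.

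\begin{lemma}\label{lemma:critical}
Let $x\ne y$, let $T$ be a positive definite self--adjoint operator with $Td=g$, and let $\lambda\ge1$. Suppose that there are vectors $U,V\in E$ with
\[
U-V=d,\qquad H_xU=\lambda TU,\qquad H_yV=\lambda^{-1}TV .
\]
Then $\lambda\le\kappa$.
\end{lemma}

\begin{proof}
Take $\ip{T\cdot}{\cdot}$ as the inner product on $E$, with norm $|\cdot|$. This does not affect $\Gamma$, $D$ or the local norms $\|\cdot\|_x$. Thus we may assume
\[
g=d,\qquad\Gamma=|d|^2,\qquad H_xU=\lambda U,\qquad H_yV=\lambda^{-1}V .
\]
Suppose that $\lambda>\kappa$, and put
\[
a:=|U|,\qquad b:=|V|,\qquad k:=\lambda^{1/2}-\lambda^{-1/2}>\kappa^{1/2}-\kappa^{-1/2}=\sqrt\Gamma .
\]
We derive a contradiction in each of three cases.

\smallskip
{\em Case 1: $a\ge k$.} Let $p:=U/a$ and $M:=H_y^{1/2}$. The vectors $u:=\lambda^{-1/2}p$ and $v:=M^{-1}p$ satisfy $\|u\|_x=\|v\|_y=1$. Since $(M-M^{-1})V=-kV$, we have
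\begin{align*}
\Lambda(u,v)&=k\ip{U-V}{p}+\ip{(M-M^{-1})(U-V)}{p}\\
&=a\bigl(k+\ip{(M-M^{-1})p}{p}\bigr),\\
\ip{(H_x+H_y)u}{v}&=\lambda^{1/2}\ip{M^{-1}p}{p}+\lambda^{-1/2}\ip{Mp}{p}.
\end{align*}
As $|\Lambda|\ge(k/a)\Lambda$, Lemma~\ref{lemma:twopoint} yields
\[
\Gamma+2\ge k^2+\ip{(\lambda^{1/2}M+\lambda^{-1/2}M^{-1})p}{p}\ge k^2+2,
\]
which contradicts $k^2>\Gamma$.

\smallskip
{\em Case 2: $b\ge k$.} Now let $p:=V/b$, $M:=H_x^{1/2}$, $u:=M^{-1}p$ and $v:=\lambda^{1/2}p$. Again $\|u\|_x=\|v\|_y=1$. Since $(M-M^{-1})U=kU$, we have
\begin{align*}
\Lambda(u,v)&=\ip{(M-M^{-1})(U-V)}{p}-k\ip{U-V}{p}\\
&=b\bigl(k-\ip{(M-M^{-1})p}{p}\bigr),\\
\ip{(H_x+H_y)u}{v}&=\lambda^{1/2}\ip{Mp}{p}+\lambda^{-1/2}\ip{M^{-1}p}{p}.
\end{align*}
Using $|\Lambda|\ge(k/b)\Lambda$ we reach the same contradiction,
\[
\Gamma+2\ge k^2+\ip{(\lambda^{-1/2}M+\lambda^{1/2}M^{-1})p}{p}\ge k^2+2 .
\]

\smallskip
{\em Case 3: $a<k$ and $b<k$.} Let $z:=x+U=y+V$. Then $\|z-x\|_x=\lambda^{1/2}a$ and $\|z-y\|_y=\lambda^{-1/2}b<1$, so that $z\in\Omega$. We have
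\[
D(y,x)=D(z,x)-D(z,y)-\ip{g}{V},\qquad 2\ip{g}{V}=a^2-b^2-\Gamma .
\]
Proposition~\ref{prop:basic} $ii)$ and $iii)$ therefore give $D(y,x)\ge\Gamma/2+G_\lambda(a,b)$, where
\[
G_\lambda(a,b):=\omega(\lambda^{1/2}a)-\omega_*(\lambda^{-1/2}b)+\tfrac12(b^2-a^2).
\]
The partial derivatives
\[
\frac{\partial G_\lambda}{\partial a}=\frac{a(k-a)}{\lambda^{-1/2}+a},\qquad
\frac{\partial G_\lambda}{\partial b}=\frac{b(k-b)}{\lambda^{1/2}-b}
\]
are non--negative on $[0,k]^2$. Since $a+b\ge|d|$, we can choose $a_0\in[0,a]$ and $b_0\in[0,b]$ with $a_0+b_0=|d|=\kappa^{1/2}-\kappa^{-1/2}$. Then
\[
G_\lambda(a,b)\ge G_\lambda(a_0,b_0)>G_\kappa(a_0,b_0),
\]
where the last step uses $\lambda>\kappa$, $(a_0,b_0)\ne(0,0)$ and the strict monotonicity of $\omega$ and $\omega_*$. Now $1+\kappa^{1/2}a_0=\kappa(1-\kappa^{-1/2}b_0)$, whence
\begin{align*}
G_\kappa(a_0,b_0)&=\kappa^{1/2}a_0+\kappa^{-1/2}b_0-\ln\kappa+\tfrac12(b_0-a_0)(\kappa^{1/2}-\kappa^{-1/2})\\
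&=\tfrac12(\kappa-\kappa^{-1})-\ln\kappa .
\end{align*}
Together with \eqref{eq:kappa} this shows $D(y,x)>\kappa-1-\ln\kappa$, contrary to Lemma~\ref{lemma:bregman}.
\end{proof}

\begin{theorem}\label{thm:secant}
For all $x,y\in\Omega$ there is a self--adjoint operator $T$ such that
\[
T(y-x)=f'(y)-f'(x),\qquad\kappa^{-1}f''(x)\preceq T\preceq\kappa f''(y).
\]
\end{theorem}

\begin{proof}
For $x=y$ take $T=H_x$. Otherwise, consider the pairs $(\lambda,T)$, with $T$ self--adjoint, which satisfy
\[
\lambda\ge\kappa,\qquad Td=g,\qquad\lambda^{-1}H_x\preceq T\preceq\lambda H_y .
\]
Such pairs exist: take $T=\int_0^1f''(x+td)\,dt$ and $\lambda$ large. By compactness there is one with minimal $\lambda$. Suppose that $\lambda>\kappa$, and let
\[
N_1:=\ker(T-\lambda^{-1}H_x),\qquad N_2:=\ker(\lambda H_y-T).
\]

We claim that the sum $N_1+N_2+\R d$ is not direct. If it were, we could choose a self--adjoint operator $\Delta$ with $\Delta d=0$ whose quadratic form is positive definite on $N_1$ and negative definite on $N_2$, for example a form which is diagonal in a basis adapted to this sum. Recall that if $P\succeq0$ and $Q$ is positive definite on $\ker P$, then $P+\epsilon Q\succ0$ for all small $\epsilon>0$. Hence $\lambda^{-1}H_x\prec T+\epsilon\Delta\prec\lambda H_y$ for small $\epsilon>0$. As $(T+\epsilon\Delta)d=g$, we could then decrease $\lambda$. This proves the claim.

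A vector $U\in N_1\cap N_2$ satisfies $H_xU=\lambda^2H_yU$, so $U=0$ by Theorem~\ref{thm:hessians}. The claim therefore implies that $d=U-V$ with $U\in N_1$ and $V\in N_2$. Lemma~\ref{lemma:critical} now gives $\lambda\le\kappa$, a contradiction.
\end{proof}

\section{Primal--Dual Scalings on Arbitrary Cones}\label{sec:cones}

In this section we return to normal barriers. A scaling has to satisfy two equations, whereas Theorem~\ref{thm:secant} provides one. Homogeneity allows us to apply that theorem to $x$ and any positive multiple of $\tilde x$. For the right multiple, the second equation can be added without any loss of width.

\begin{theorem}\label{thm:main}
Let $F$ be a $\nu$--normal barrier for a regular cone $K$. Every pair $(x,s)\in\Int(K)\times\Int(K^*)$ has a scaling of width
\begin{equation}\label{eq:sigma}
\sigma=1+\frac\gamma2+\sqrt{\frac{\gamma^2}{4}+\Bigl(1-\frac1\nu\Bigr)\gamma}\ \le\ \xi(\nu)(1+\gamma).
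\end{equation}
In particular, $\xi_F\le\xi(\nu)<4/3$. For each $\nu\ge2$ there is a $\nu$--normal barrier with $\xi_F=\xi(\nu)$ for which the width \eqref{eq:sigma} cannot be reduced at any value of $\gamma$.
\end{theorem}

\begin{proof}
Replacing $s$ by $s/\mu$ leaves $\gamma$ unchanged, and $T$ is a scaling for $(x,s/\mu)$ if and only if $\mu T$ is a scaling of the same width for $(x,s)$. We may therefore assume $\mu=1$. Then
\begin{equation}\label{eq:products}
\ip{x}{s}=\ip{x}{\tilde s}=\ip{\tilde x}{s}=\nu,\qquad\ip{\tilde x}{\tilde s}=\nu+\gamma,
\end{equation}
and the required bounds read $A\preceq T\preceq B$, with $A:=\sigma^{-1}F''(x)$ and $B:=\sigma F''(\tilde x)$. We use the notation of Section~\ref{sec:twopoint} with $f=F$. By \eqref{eq:products}, $\gamma=\Gamma(x,\tilde x)$. If $\gamma=0$, then $\tilde x=x$, $\sigma=1$, and $T=F''(x)$ will do. Let $\gamma>0$. Then $\tilde x\ne x$, which by \eqref{eq:products} forces $\dim E\ge2$. Thus $\nu\ge2$ and $\sigma>1$.

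The number $\sigma$ solves
\begin{equation}\label{eq:quadratic}
(\sigma-1)^2=\gamma(\sigma-1/\nu),
\end{equation}
which can be rewritten as $(\nu-\sigma^{-1})(\nu+\gamma-\sigma)=(\nu-1)^2$. Hence there is a number $t>0$ with
\begin{equation}\label{eq:t}
\sigma^{-1}+(\nu-1)t=\nu,\qquad\sigma+(\nu-1)t^{-1}=\nu+\gamma .
\end{equation}
For every $\tau>0$ it follows that
\begin{equation}\label{eq:ray}
\begin{split}
\Gamma(x,\tau\tilde x)&=\ip{\tilde s-s/\tau}{\tau\tilde x-x}=\tau(\nu+\gamma)-2\nu+\nu/\tau\\
&=\Bigl(\tau\sigma+\frac1{\tau\sigma}-2\Bigr)+(\nu-1)\Bigl(\frac\tau t+\frac t\tau-2\Bigr).
\end{split}
\end{equation}
Since $t\sigma=(\nu\sigma-1)/(\nu-1)>1$, we get $\kappa(x,t\tilde x)=t\sigma$. Apply Theorem~\ref{thm:secant} to $x$ and $y=t\tilde x$, and multiply the resulting operator by $t$. With $d=t\tilde x-x$, this gives a self--adjoint operator $\hat T$ such that
\[
\hat Td=t\tilde s-s,\qquad A\preceq\hat T\preceq B .
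\]

Let $c:=\sigma s-\tilde s$ and $N:=c^\perp$. From \eqref{eq:products} and \eqref{eq:t},
\[
\ip{c}{x}=\nu(\sigma-1)>0,\qquad t\ip{c}{\tilde x}=(\nu-1)(t\sigma-1)=\nu(\sigma-1).
\]
Thus $d\in N$ and $E=N\oplus\R x=N\oplus\R\tilde x$. Let $T$ be the unique self--adjoint operator with
\[
Tx=s,\qquad\ip{Tw}{w'}=\ip{\hat Tw}{w'}\quad\forall\,w,w'\in N .
\]
The vector $Td-(t\tilde s-s)$ is orthogonal to $N$. It is also orthogonal to $x$, because
\[
\ip{Td}{x}=\ip{d}{s}=\nu(t-1)=\ip{t\tilde s-s}{x}.
\]
Hence $Td=t\tilde s-s$, and so $T\tilde x=\tilde s$. Proposition~\ref{prop:basic} $iv)$ now gives $(T-A)x=c/\sigma$ and $(B-T)\tilde x=c$. For $w\in N$ and $\alpha\in\R$ we conclude that
\begin{align*}
\ip{(T-A)(w+\alpha x)}{w+\alpha x}&=\ip{(\hat T-A)w}{w}+\alpha^2\ip{c}{x}/\sigma\ge0,\\
\ip{(B-T)(w+\alpha\tilde x)}{w+\alpha\tilde x}&=\ip{(B-\hat T)w}{w}+\alpha^2\ip{c}{\tilde x}\ge0 .
\end{align*}
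So $T$ is a scaling of width $\sigma$.

With $\theta$ as in \eqref{eq:xinu}, Equation \eqref{eq:quadratic} gives $1+\gamma=(\sigma^2-\sigma+\theta^2)/(\sigma-1/\nu)$, and hence
\begin{equation}\label{eq:square}
(1+\theta)^2(1+\gamma)-(1+2\theta)\sigma=\frac{\theta^2(\sigma-1-\theta)^2}{\sigma-1/\nu}\ge0 .
\end{equation}
This is the inequality in \eqref{eq:sigma}.

To prove sharpness, let $\nu\ge2$ and $F(x)=-\ln x_1-(\nu-1)\ln x_2$ on the interior of $\R^2_+$. Given $\gamma\ge0$, define $\sigma$ and $t$ by \eqref{eq:sigma} and \eqref{eq:t}, and take $x=(1,1)$ and $s=(\sigma^{-1},(\nu-1)t)$. Then $\tilde x=(\sigma,t^{-1})$ and $\tilde s=(1,\nu-1)$, so this pair has $\mu=1$ and proximity $\gamma$. A scaling of width $\sigma'$ can exist only if $F''(x)\preceq(\sigma')^2F''(\tilde x)$, and the first diagonal entries show that $\sigma'\ge\sigma$. Choosing $\gamma$ so that $\sigma=1+\theta$ gives equality in \eqref{eq:square}, whence $\xi_F=\xi(\nu)$.
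\end{proof}

Once scalings of width $\sigma$ are known to exist, they can all be written down. The description below is the finite dimensional case of Krein's theorem on extremal extensions \cite{Kre47}. The use of geometric means to obtain primal--dual symmetry follows Myklebust and Tun\c{c}el \cite{MT14}.

Let $\cT$ be the set of scalings of width \eqref{eq:sigma} for $(x,s)$. Put
\[
A:=\frac\mu\sigma F''(x),\qquad B:=\frac\sigma\mu F_*''(s)^{-1},\qquad X:=[x,\tilde x],\qquad S:=[s,\tilde s],
\]
where $X$ and $S$ are regarded as maps $\R^2\to E$. With $\dagger$ denoting the pseudoinverse of a $2\times2$ matrix, let
\begin{align*}
T_-&:=A+(S-AX)\bigl(X^*(S-AX)\bigr)^\dagger(S-AX)^*,\\
T_+&:=B-(BX-S)\bigl(X^*(BX-S)\bigr)^\dagger(BX-S)^*,\\
T_0&:=T_-^{1/2}\bigl(T_-^{-1/2}T_+T_-^{-1/2}\bigr)^{1/2}T_-^{1/2}.
\end{align*}

\begin{theorem}\label{thm:explicit}
We have $\cT=\{T:T_-\preceq T\preceq T_+\}$, and $T_-,T_0,T_+\in\cT$. Exchanging $(F,x)$ with $(F_*,s)$ replaces $T_0$ by $T_0^{-1}$. If $F$ is self--scaled and $w$ is the scaling point of $(x,s)$, then $T_0=F''(w)$.
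\end{theorem}

\begin{proof}
The set $\cT$ is not empty, by Theorem~\ref{thm:main}. Let $T\in\cT$ and $P:=T-A\succeq0$. Since $PX=S-AX$, we have $T_--A=P^{1/2}\Pi P^{1/2}$, where $\Pi$ is the orthogonal projection onto the range of $P^{1/2}X$. Hence $A\preceq T_-\preceq T$ and $T_-X=S$. Thus $T_-$ is the least element of $\cT$. The same argument with $P=B-T$ shows that $T_+$ is the greatest. Conversely, if $T_-\preceq T\preceq T_+$, then $(T_+-T_-)X=0$ forces $(T-T_-)X=0$, so that $T\in\cT$. This applies to $T_0$, because $I\preceq Z$ implies $I\preceq Z^{1/2}\preceq Z$.

The geometric mean $T_0$ is the unique positive definite solution of
\begin{equation}\label{eq:riccati}
T_0T_-^{-1}T_0=T_+ .
\end{equation}
The exchange of $(F,x)$ and $(F_*,s)$ preserves $\mu$, $\gamma$ and $\sigma$, and replaces the elements of $\cT$ by their inverses. It therefore replaces $(T_-,T_+)$ by $(T_+^{-1},T_-^{-1})$, and by \eqref{eq:riccati} it replaces $T_0$ by $T_0^{-1}$.

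Let $F$ be self--scaled and $W:=F''(w)$, so that $Wx=s$. Differentiating \eqref{eq:ss2} once and twice with respect to $x$ gives $W\tilde x=\tilde s$ and $WB^{-1}W=A$. Hence $T\mapsto WT^{-1}W$ is an order reversing involution of $\cT$. It must send $T_-$ to $T_+$, and \eqref{eq:riccati} gives $W=T_0$.
\end{proof}

\begin{remark}
The scaling $T_-$ is an update of rank at most two of a multiple of $F''(x)$, and it does not involve the dual Hessian. If $F$ is a direct sum of normal barriers $F_i$, one may also work block by block. Indeed, \eqref{eq:ray}, which holds with $t=1$ when $\gamma=0$, shows after undoing the normalisation of $\mu$ that
\[
\sigma/\mu=\min_{\tau>0}\ \kappa(x,\tau\tilde x)/\tau .
\]
Since $\Gamma$ is the sum of the non--negative contributions of the blocks, we get $\sigma_i/\mu_i\le\sigma/\mu$ for each $i$. Thus any direct sum of elements of the sets $\cT_i$ belongs to $\cT$.
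\end{remark}

\section{Symmetric Potential Reduction}\label{sec:algorithm}

In this section we apply Theorem~\ref{thm:main} to the problems \eqref{problem}. The passage from scalings to an iteration bound is that of \cite{NT97,Tun01}. We include it to display the constants.

Fix $\rho\ge\sqrt\nu$ and consider the potential
\[
\Phi(x,s):=(\nu+\rho)\ln\ip{x}{s}+F(x)+F_*(s).
\]
The method starts at $(x_0,s_0)$. At a strictly feasible pair $(x,s)$ it picks any $T\in\cT$ and solves
\begin{equation}\label{eq:direction}
\Delta x\in L,\qquad\Delta s\in L^\perp,\qquad T\Delta x+\Delta s=-h,\qquad
h:=\frac{\nu+\rho}{\ip{x}{s}}\,s-\tilde s .
\end{equation}
This system has a unique solution because $E=T(L)\oplus L^\perp$. The method then moves to a strictly feasible pair $(x+\alpha\Delta x,s+\alpha\Delta s)$. Any line search is allowed, provided that it reduces $\Phi$ at least as much as the step
\[
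\bar\alpha:=\frac{\mu}{\sigma(1+\beta)},\qquad\text{where }\beta:=\sqrt{\frac{\gamma+\rho^2/\nu}{\sigma}} .
\]
No neighbourhood of the central path is imposed. By Theorem~\ref{thm:explicit}, the choice $T=T_0$ makes the directions primal--dual symmetric, and for self--scaled barriers it gives the directions of Nesterov and Todd.

\begin{theorem}\label{thm:algorithm}
Let $F$ be any $\nu$--normal barrier for a regular cone $K$. The step $\bar\alpha$ is strictly feasible and reduces $\Phi$ by at least
\[
\omega(\beta)\ge\frac{\sqrt3}{2}-\ln\Bigl(1+\frac{\sqrt3}{2}\Bigr)>0.24 .
\]
For $\rho=\sqrt\nu$ and $0<\varepsilon<1$, the iterates therefore satisfy $\ip{x_j}{s_j}\le\varepsilon\ip{x_0}{s_0}$ whenever
\[
j\ge4.2\,\bigl(\sqrt\nu\ln(1/\varepsilon)+\Psi(x_0,s_0)\bigr).
\]
\end{theorem}

\begin{proof}
The gradient of $\Phi$ with respect to $x$ is $h$. By the two equations in \eqref{eq:scaling}, its gradient with respect to $s$ is $\frac{\nu+\rho}{\nu\mu}x-\tilde x=T^{-1}h$. The derivative of $\Phi$ along $(\Delta x,\Delta s)$ is therefore $-\eta^2$, where
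\[
\eta^2:=\ip{h}{T^{-1}h}=\frac{(\nu+\rho)^2}{\nu\mu}-\frac{2(\nu+\rho)}{\mu}+\frac{\nu+\gamma}{\mu}
=\frac{\gamma+\rho^2/\nu}{\mu}.
\]
Put $R:=\sigma\beta/\mu$, so that $\eta^2=\beta R$ and $\bar\alpha R=\beta/(1+\beta)<1$. Let $\|\cdot\|_s$ be the local norm of $F_*$. Since $\ip{\Delta x}{\Delta s}=0$, the bounds in \eqref{eq:scaling} and Equation \eqref{eq:direction} give
\[
\|\Delta x\|_x^2+\|\Delta s\|_s^2\le\frac\sigma\mu\bigl(\ip{T\Delta x}{\Delta x}+\ip{T^{-1}\Delta s}{\Delta s}\bigr)
=\frac\sigma\mu\eta^2=R^2 .
\]
Hence the step $\bar\alpha$ is strictly feasible. The duality gap is an affine function of $\alpha$, so its logarithm is concave. Using Proposition~\ref{prop:basic} $ii)$ and the monotonicity of $\omega_*(t)/t^2$, we find that $\Phi$ changes by at most
\[
-\bar\alpha\eta^2+\omega_*(\bar\alpha\|\Delta x\|_x)+\omega_*(\bar\alpha\|\Delta s\|_s)
\le-\beta\bar\alpha R+\omega_*(\bar\alpha R)=-\omega(\beta).
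\]
By Theorem~\ref{thm:main}, $\beta^2\ge(1+\gamma)/\sigma>3/4$. This proves the first statement. Finally, $\Phi$ differs from $\rho\ln\ip{x}{s}+\Psi(x,s)$ by a constant, and $\Psi\ge0$. Thus
\[
\rho\ln\frac{\ip{x_j}{s_j}}{\ip{x_0}{s_0}}\le\Psi(x_0,s_0)-0.24\,j,
\]
which gives the second statement.
\end{proof}

\section{Cones Without Barriers of Negative Curvature}\label{sec:obstruction}

In this last section we show that some cones are not covered by the result of \cite{DTV25} for any choice of barrier. This also marks a limit to the extension of self--scaled theory. The long--step Hessian estimates of \cite{NT97,Gul97}, which are expressed through the distance to the boundary, imply $F''(x+u)\preceq F''(x)$ for $u\in K$, and hence negative curvature. They are therefore unavailable on these cones.

Call a point of $\partial K$ a {\em corner} if it lies on more than one supporting hyperplane of $K$.

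\begin{lemma}\label{lemma:corners}
Suppose that $K$ has a $\nu$--normal barrier $F$ with
\begin{equation}\label{eq:monotone}
F''(w)(K)\subseteq K^*\qquad\forall\,w\in\Int(K).
\end{equation}
Then the corners of $K$ are nowhere dense in $\partial K$.
\end{lemma}

\begin{proof}
Fix $e\in\Int(K)$. For $z\in\Int(K)$ let $q(z):=\ip{-F'(z)}{e}$, and for $z\in E$ let
\[
\ell(z):=\max\{t:z-te\in K\}=\min\{\ip{a}{z}:a\in K^*,\ \ip{a}{e}=1\}.
\]
The function $\ell$ is concave and continuous, vanishes exactly on $\partial K$, and satisfies $\ell(z+te)=\ell(z)+t$. We shall find a piece of the boundary near which $q$ is almost a multiple of $1/\ell$, and then show that $q$ is too regular for this to happen at a corner.

For $p\in\partial K$ and $t>0$ put
\[
m(p,t):=t\,q(p+te)=q(e+p/t).
\]
By \eqref{eq:monotone}, the function $\tau\mapsto q(e+\tau p)$ has derivative $-\ip{F''(e+\tau p)p}{e}\le0$ for $\tau\ge0$. Hence $m$ is non--decreasing in $t$. Moreover, $m(p,t)\ge\|te\|_{p+te}\ge1$ by Proposition~\ref{prop:basic} $vi)$ and $ii)$.

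Let $\mathcal U\subseteq\partial K$ be relatively open and non--empty, and let $m_0\ge1$ be the infimum of $m$ over $\mathcal U\times(0,\infty)$. Put $\delta:=1/(64\nu^2)$. There is a $t_0>0$ for which the relatively open set
\[
\mathcal V:=\{p\in\mathcal U:m(p,t_0)<(1+\delta/2)m_0\}
\]
is not empty. It suffices to show that $\mathcal V$ contains no corner. Let $p\in\mathcal V$. If $z\in\Int(K)$ is close enough to $p$, then $z-\ell(z)e\in\mathcal V$ and $\ell(z)\le t_0$. The monotonicity of $m$ then gives
\begin{equation}\label{eq:pinch}
m_0\le\ell(z)q(z)\le(1+\delta/2)m_0 .
\end{equation}

Suppose that $p$ is a corner. Then the minimum which defines $\ell(p)$ is attained at two different points $a$, so there is a vector $h$ whose directional derivatives satisfy $\ell'(p;h)+\ell'(p;-h)<0$. After adding a multiple of $e$ to $h$ and rescaling, we may assume that $\ell'(p;\pm h)=-1$. With $x_t:=p+te$ we then have, for each fixed $r\in\R$,
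\begin{equation}\label{eq:wedge}
\ell(x_t+rth)=t(1-|r|)+o(t)\qquad(t\downarrow0).
\end{equation}
In particular $x_t\pm th/2\in K$ for small $t$, and Proposition~\ref{prop:basic} $vi)$ gives
\[
\|th\|_{x_t}\le\|x_t+th/2\|_{x_t}+\|x_t-th/2\|_{x_t}\le2\ip{-F'(x_t)}{x_t}=2\nu .
\]
Let $v:=\delta th$, so that $\|v\|_{x_t}\le2\nu\delta\le1/2$. For $z$ on the segment between $x_t-v$ and $x_t+v$, Proposition~\ref{prop:basic} $i)$, $ii)$ and $vi)$ yield
\[
\ip{q''(z)v}{v}=-F'''(z)[e,v,v]\le16\|e\|_{x_t}\|v\|_{x_t}^2\le64\nu^2\delta^2q(x_t)=\delta q(x_t).
\]
Hence $q(x_t+v)+q(x_t-v)\le(2+\delta)q(x_t)$. We multiply by $t$, use \eqref{eq:pinch} and \eqref{eq:wedge}, and let $t\downarrow0$ to obtain
\[
\frac{2m_0}{1-\delta}\le2(1+\delta/2)^2m_0 .
\]
This is false, since $(1-\delta)(1+\delta/2)^2=1-\frac34\delta^2-\frac14\delta^3<1$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $n\ge3$, and let $r_1,r_2,\ldots$ enumerate the rational numbers in $(-1,1)$. The set
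\[
K:=\Bigl\{(\tau,a,b)\in\R\times\R\times\R^{n-2}:\ |a|+\sum_{j\ge1}2^{-j}|a-r_j\tau|+\|b\|_2\le\tau\Bigr\}
\]
is a regular cone on which no normal barrier satisfies Axiom \eqref{eq:ss1}, and no normal barrier has negative curvature. The same holds both for $K\times K^*$ and for its dual cone.
\end{theorem}

\begin{proof}
Axiom \eqref{eq:ss1} implies \eqref{eq:monotone} by continuity. Negative curvature implies it as well: for $u,v\in K$, the function $t\mapsto\ip{-F'(w+tv)}{u}$ is convex on $[0,\infty)$, and when $v\in\Int(K)$ it tends to zero by homogeneity. It is then non--increasing, so that $\ip{F''(w)v}{u}\ge0$, and this extends to all $v\in K$. By Lemma~\ref{lemma:corners}, it remains to find a non--empty open part of the boundary in which corners are dense.

The set $K$ is a closed convex cone. It is pointed because $|a|+\|b\|_2\le\tau$ on $K$, and $(1,0,0)$ is an interior point. The part of $\partial K$ where $b\ne0$ is relatively open. It is parametrised by the unit vector $b/\|b\|_2$ and by the points $(\tau,a)$ of a non--empty open subset of $\{|a|<\tau\}$. The points with $a=r_j\tau$ for some $j$ are dense in it. At each of them the convex function which defines $K$ has two different subgradients with the same non--zero $b$--component, so each of them is a corner.

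Finally, $\partial K\times\Int(K^*)$ is open in the boundary of $K\times K^*$, and $(p,s)$ is a corner whenever $p$ is. Thus Lemma~\ref{lemma:corners} applies to $K\times K^*$ too, and this cone is isomorphic to its dual.
\end{proof}

\end{document}
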